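\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{example}[thm]{Example}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Uniqueness and non-uniqueness for the inverse Sturm--Liouville\\[0.1cm] problem with a complex weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We ask whether Krein's uniqueness theorem for the string holds for complex densities. We prove that the Weyl function determines a complex weight whose modulus is an arbitrary measurable function between two positive constants, provided that its argument is continuous and lies in $(-\pi,\pi)$. A known potential of the class $W_2^{-1}$ and unknown polynomials of any degree in a boundary condition are allowed. On the other hand, we construct two different bounded weights with uniformly positive real parts and the same transfer matrix. Thus, Krein's theorem is false for general accretive densities.

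\vspace{1cm}

\section{Introduction} \label{sec:intro}

We study the boundary value problem $L=L(w,r_1,r_2)$ given by
\begin{gather} \label{eqv}
-y''+q(x)y=\la w(x)y,\quad x\in(0,\pi),\\ \label{bc}
y^{[1]}(0)=0,\quad r_1(\la)y^{[1]}(\pi)+r_2(\la)y(\pi)=0.
\end{gather}
Here $q=\sigma'$ with a complex-valued $\sigma\in L_2(0,\pi)$, $y^{[1]}=y'-\sigma y$, the polynomials $r_1$ and $r_2$ are relatively prime, and the weight $w$ is \emph{complex-valued}. Our goal is to find out when the spectral data determine $w$. The question is already of interest for the string, that is, for $\sigma=0$.

For $w=1$, the inverse theory is classical \cite{Mar11,FY01}, and much of it carries over to complex potentials. Polynomial boundary conditions were treated by Freiling and Yurko \cite{FrYu} and, for $q\in W_2^{-1}$, by Chitorkin and Bondarenko \cite{amp}. Uniform stability in the non-self-adjoint case was obtained by Bondarenko \cite{BondR} and by Bondarenko and Chitorkin \cite{BC25}. The last paper is our starting point. In all these works, the loss of self-adjointness comes from lower-order terms and boundary conditions. In an absorbing medium, however, the density or the permittivity itself is complex.

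For positive weights, uniqueness is due to Krein and de Branges (see \cite{DM76,dB68}). Real weights that change sign were treated by Bennewitz, Brown and Weikard \cite{BBW12} and by Eckhardt and Kostenko \cite{EK16}. These proofs rest on self-adjointness in a suitable Hilbert space. The results known to us for complex weights assume a special structure. Yurko \cite{Yur19,Yur24} considered piecewise constant weights, and Golubkov \cite{Gol21} considered equations reducible to a piecewise constant weight and a piecewise entire potential on a curve. Both authors recover the potential as well. We know of no uniqueness theorem that covers all smooth complex weights, even near $w=1$.

The difficulty is that the Liouville variable $\int_0^x\sqrt w$ runs along an unknown curve in the complex plane. Two weights give two curves, whose points cannot be matched so that the solutions grow equally in all directions of $\la$. Therefore, the entire matrix used in the method of spectral mappings \cite{FY01} need not be bounded, and Liouville's theorem does not apply.

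We show that the answer depends on the regularity of the \emph{argument} of $w$. If the argument is continuous and lies in $(-\pi,\pi)$, then uniqueness holds with no regularity of $|w|$ (Theorem~\ref{thm:uniq}). If the argument is allowed to oscillate near the endpoints, then uniqueness fails even for $|\arg w|\le\pi/4+\eps$ (Theorem~\ref{thm:non}). We also deduce uniform stability from finitely many data, for problems whose polynomials may have different degrees.

The uniqueness proof rescales the matrix of spectral mappings and analyzes the limits by potential theory. Its first step is in the spirit of local Borg--Marchenko theorems \cite{Sim99,BPW02}. The use of subharmonic functions with disjoint supports in inverse problems goes back to the ordering theorem of de Branges \cite{dB68}. The counterexample uses equations with trivial monodromy in a complex domain. For such equations and the deformation of contours, see \cite{DG86,Ish13,Gol21}.

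Section~\ref{sec:main} contains the statements. In Section~\ref{sec:local}, we pass to a local problem with almost real coefficients. Section~\ref{sec:sub} is devoted to subharmonic functions. Uniqueness and stability are proved in Section~\ref{sec:uniq}, and the counterexamples are constructed in Section~\ref{sec:ex}.

\section{Main results} \label{sec:main}

Equation \eqref{eqv} is understood as $-(y^{[1]})'-\sigma y^{[1]}-\sigma^2y=\la wy$ with $y,y^{[1]}\in AC[0,\pi]$. Let $\chi(x,\la)$ be its solution with $\chi(\pi,\la)=r_1(\la)$ and $\chi^{[1]}(\pi,\la)=-r_2(\la)$. The functions $\Delta_0(\la)=\chi(0,\la)$ and $\Delta_1(\la)=\chi^{[1]}(0,\la)$ are entire of order at most $1/2$. The \emph{Weyl function} of $L$ is $M=\Delta_0/\Delta_1$.

Liouville transformations change the pair $(w,q)$ without changing $M$. So we fix $\sigma$ throughout and consider the following problem.

\begin{ip} \label{ip}
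Given $M(\la)$, find the weight $w$ and the ratio $r_1:r_2$.
\end{ip}

Denote by $\mathcal W$ the set of weights $w=|w|e^{i\phi}$ such that $w,1/w\in L_\infty(0,\pi)$, the function $\phi$ is piecewise continuous on $[0,\pi]$, $\sup|\phi|<\pi$, and the jumps of $\phi$ are less than $\pi$ in absolute value. This set contains all positive weights bounded away from $0$ and $\infty$, and all continuous weights with values in $\mathbb C\setminus(-\infty,0]$. Any other ray can be used instead of $(-\infty,0]$ by rotating $\la$. The superscript $(j)$ marks objects related to the problem $L^{(j)}=L(w^{(j)},r_1^{(j)},r_2^{(j)})$, $j=1,2$.

\begin{thm} \label{thm:uniq}
Let $w^{(1)},w^{(2)}\in\mathcal W$ and $M^{(1)}\equiv M^{(2)}$. Then $w^{(1)}=w^{(2)}$ a.e. on $(0,\pi)$, and the pairs $(r_1^{(1)},r_2^{(1)})$ and $(r_1^{(2)},r_2^{(2)})$ coincide up to a constant factor.
\end{thm}

The values $\Delta_0(0)$ and $\Delta_1(0)$ do not depend on $w$. Hence, Hadamard's factorization gives the two-spectra form of the theorem.

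\begin{cor}
Fix $r_1$ and $r_2$ such that $\Delta_0(0)\Delta_1(0)\ne0$. Then $w\in\mathcal W$ is determined by the spectra, counted with algebraic multiplicities, of $L$ and of the problem with $y(0)=0$ in place of $y^{[1]}(0)=0$.
\end{cor}

Our second main result shows that the regularity of $\phi$ cannot be dropped. By the transfer matrix we mean the map $(y(0),y'(0))\mapsto(y(\pi),y'(\pi))$ on solutions.

\begin{thm} \label{thm:non}
Let $\sigma=0$. For every $\eps>0$, there exist two different weights $w^{(1)}$ and $w^{(2)}$, real-analytic in the open interval $(0,\pi)$, such that
$$
w^{(j)},\ 1/w^{(j)}\in L_\infty(0,\pi),\qquad|\arg w^{(j)}|\le\frac\pi4+\eps,\qquad j=1,2,
$$
and their transfer matrices coincide for all $\la\in\mathbb C$.
\end{thm}

These two strings have the same Weyl function for every $(r_1,r_2)$, and the same spectrum under all two-point boundary conditions. Example~\ref{ex} shows that a restriction on the range of $\phi$ is also needed in Theorem~\ref{thm:uniq}. We do not know whether the constants $\pi$ in the definition of $\mathcal W$ and $\pi/4$ in Theorem~\ref{thm:non} are optimal.

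Finally, fix $\Omega>1$, $p\ge0$, and a compact set $\mathcal K\subset C[0,\pi]$ of functions with values in $(-\pi,\pi)$. Let $\mathcal B$ be the set of problems $L$ with $\Omega^{-1}\le|w|\le\Omega$, $\phi\in\mathcal K$, and $\deg r_1,\deg r_2\le p$.

\begin{cor} \label{cor:stab}
For every $\eps>0$, there exists $N=N(\eps,\Omega,p,\mathcal K,\sigma)$ with the following property. If $L^{(1)},L^{(2)}\in\mathcal B$ and the chordal distance between $M^{(1)}(-n)$ and $M^{(2)}(-n)$ is at most $1/N$ for $n=\overline{1,N}$, then
$$
\max_{x\in[0,\pi]}\Big|\int_0^x\big(w^{(1)}-w^{(2)}\big)\,dt\Big|\le\eps.
$$
\end{cor}

This corollary is proved by compactness and, unlike the estimates of \cite{BC25}, gives no rate.

\section{Reduction to a local problem} \label{sec:local}

In this section, we assume that Theorem~\ref{thm:uniq} fails and construct a sequence of entire matrix functions, which will lead to a contradiction in Section~\ref{sec:uniq}. We use the notation
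$$
\la=-k^2,\quad k=\xi+i\eta,\quad\Pi=\{\xi>0\},\quad\Sigma_\beta=\{k\ne0\colon|\arg k|\le\beta\},\quad\beta<\pi/2.
$$
The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. Matrices carry the Euclidean operator norm.

Consider on $\mathbb R$ the system
\begin{equation} \label{sys}
Y'=kA(x)Y,\qquad A=\begin{pmatrix}0&a\\b&0\end{pmatrix},\qquad a,b\in L_\infty(\mathbb R).
\end{equation}
For a bounded Lipschitz function $\gamma$, put $\mathcal Q[Y]=\Re(\gamma\overline{Y_1}Y_2)$. On solutions,
\begin{equation} \label{dQ}
\mathcal Q[Y]'=\Re(\gamma kb)|Y_1|^2+\Re(\gamma\overline{ka})|Y_2|^2+\Re(\gamma'\overline{Y_1}Y_2).
\end{equation}
We need a standard fact on exponential dichotomies.

\begin{lem} \label{lem:dich}
Suppose that $k\ne0$ and $\mathcal Q[Y]'\ge\delta|k||Y|^2$ for all solutions. Then the following holds, with constants depending only on $\delta>0$ and on the bounds for $|a|,|b|,|\gamma|$.
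\begin{enumerate}
\item Up to constant factors, there are unique solutions $\varphi$ and $\psi$ decaying at $-\infty$ and $+\infty$, respectively. They satisfy $\mathcal Q[\varphi]\asymp|\varphi|^2$ and $-\mathcal Q[\psi]\asymp|\psi|^2$. For $m^-=\varphi_2/\varphi_1$ and $m^+=\psi_2/\psi_1$, we have $|m^\pm|\asymp|m^+-m^-|\asymp1$.
\item If $kA$ depends holomorphically on a parameter and the hypothesis holds locally uniformly, then $m^\pm$ are holomorphic in this parameter.
\item If a solution $Y\ne0$ satisfies $|\det(Y,\varphi)|\ge c|Y||\varphi|$ at $x_1$, in particular if $\mathcal Q[Y](x_1)\le0$, then
$(Y_2/Y_1)(x)=m^+(x)+O(e^{-c|k|(x_1-x)})$ as $|k|(x_1-x)\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_1(-n)=0$. Then $\mathcal Q[Y]\ge0$ on $[-n,\infty)$. Since $|Y|$ changes by a bounded factor on intervals of length $1/|k|$, we get $\mathcal Q[Y]\ge c|Y|^2$ for $x\ge-n+1/|k|$. Normalize $Y$ at $0$ and let $n\to\infty$ along a subsequence. The limit $\varphi$ satisfies $\mathcal Q[\varphi]\asymp|\varphi|^2$, so $\mathcal Q[\varphi]'\ge c|k|\mathcal Q[\varphi]$, and $|\varphi|$ grows exponentially. The solution $\psi$ is obtained symmetrically. The inequalities $\mp\Re(\gamma m^\pm)\ge c(1+|m^\pm|^2)$ give the remaining bounds. Uniqueness follows from the exponential behavior of the basis $\varphi,\psi$. Hence the whole sequence of bounded ratios $Y_2/Y_1$ converges, which proves the second assertion. For the third one, write $Y=c_1\psi+c_2\varphi$. The ratio $|c_2\varphi|/|c_1\psi|$ is bounded at $x_1$ and decays exponentially to the left.
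\end{proof}

Denote by $\mathcal A_\eps$ the class of systems \eqref{sys} with $\Omega^{-1}\le|a|,|b|\le\Omega$ and $|\arg a|,|\arg b|\le\eps$. Lemma~\ref{lem:dich} applies to them with $\gamma=1$ for $k\in\Sigma_\beta$, $\beta+\eps<\pi/2$. For fixed $\beta$ and small $\eps$, we also have
\begin{equation} \label{real}
\big|m^\pm(x,k)-\overline{m^\pm(x,\bar k)}\big|\le C_\beta\eps,\qquad k\in\Sigma_\beta.
\end{equation}
Indeed, replace $a$ and $b$ by $|a|e^{i\zeta\arg a}$ and $|b|e^{i\zeta\arg b}$. Then $m^\pm$ are bounded and holomorphic for $|\zeta|<c_\beta/\eps$, and \eqref{real} compares their values at $\zeta=\pm1$.

\smallskip

From now until the end of the proof of Theorem~\ref{thm:uniq}, suppose that $w^{(j)}\in\mathcal W$, $M^{(1)}\equiv M^{(2)}$, and $w^{(1)}\ne w^{(2)}$. Let $x_0\in[0,\pi)$ be the largest number such that $w^{(1)}=w^{(2)}$ a.e. on $(0,x_0)$.

The ratio of two independent solutions of \eqref{eqv} with $\la=0$ is an absolutely continuous curve in the Riemann sphere, so it omits a point. Hence, there is a zero-free solution $y_0$ with $\la=0$ and $y_0(x_0)=1$. The substitution
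$$
Y=\big(y/y_0,\ (y_0y^{[1]}-y_0^{[1]}y)/k\big)^T
$$
turns \eqref{eqv} into \eqref{sys} with $a=y_0^{-2}$ and $b^{(j)}=w^{(j)}y_0^2$. \emph{The coefficient $a$ is the same for both problems.}

By the definition of $\mathcal W$ and a partition of unity, there is a continuous real function $\omega$ such that $\sup|\omega|<\pi/2$ and $\sup|\phi^{(j)}-\omega|<\pi/2$. Let $\gamma$ be a smooth uniform approximation of $e^{-i\omega}y_0^{-2}$. Then $\Re(\gamma\bar a)\ge c$ and $\Re(\gamma b^{(j)})\ge c$. Extend the three functions to $\mathbb R$ by constants, preserving these inequalities. By \eqref{dQ}, Lemma~\ref{lem:dich} applies for large $k>0$.

For the solution $\chi^{(j)}$, the ratio $(Y_2/Y_1)(\pi)$ is an odd rational function of $k$ (possibly $\infty$), so it tends to $0$ or $\infty$. Thus, Lemma~\ref{lem:dich}(3) applies with $x_1=\pi$. Since $\chi^{(1)}$ and $\chi^{(2)}$ have proportional Cauchy data at $x_0$, the functions $m^+(x_0,k)$ of the two systems differ by $O(e^{-ck})$ as $k\to+\infty$.

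Move the origin to $x_0$, and put $\phi_j=\phi^{(j)}(+0)$ and $\eps_n=1/n$. For a small $d_n>0$, define the $j$-th \emph{local system} by the coefficients
$$
(a,\ e^{-i\phi_j}b^{(j)})\ \text{ on }[0,d_n],\qquad(1,1)\ \text{ elsewhere}.
$$
It belongs to $\mathcal A_{\eps_n}$, with $\Omega$ independent of $n$. Denote its functions $m^\pm$ by $m_j^\pm$, omitting the index $n$. The change $k\mapsto e^{i\phi_j/2}k$, $Y_2\mapsto e^{-i\phi_j/2}Y_2$ identifies it with the system that has the original coefficients on $[0,d_n]$ and the coefficients $(1,e^{i\phi_j})$ elsewhere. For small $d_n$, the latter system satisfies Lemma~\ref{lem:dich} for large $k>0$, with $\gamma|_{[0,d_n]}$ extended by constants. Applying Lemma~\ref{lem:dich}(3) with $x_1=d_n$ to the original solution $\psi$, we obtain
\begin{equation} \label{close}
e^{i\phi_1/2}m_1^+(0,e^{i\phi_1/2}k)-e^{i\phi_2/2}m_2^+(0,e^{i\phi_2/2}k)=O(e^{-c_nk}),\quad k\to+\infty.
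\end{equation}

\begin{lem}
We have $\phi_1=\phi_2$.
\end{lem}

\begin{proof}
Let $r_n\to\infty$ fast enough. Along a subsequence, $m_j^+(0,r_nk)$ converges in $\Pi$ to a holomorphic function $f_j$. We have $\Re f_j<0$ and $|f_j|\asymp1$ in each $\Sigma_\beta$, and $f_j(k)<0$ for $k>0$ by \eqref{real}. By \eqref{close}, the two functions $-ke^{i\phi_j/2}f_j(e^{i\phi_j/2}k)$ coincide for $k>0$. So they define one zero-free function $F$ in the union of two half-planes. Its argument is a bounded harmonic function, which vanishes on both rays $\arg k=-\phi_j/2$. If these rays are different, then $\arg F=0$ between them, and $F$ is constant. This contradicts $|F(k)|\asymp k$ for $k>0$.
\end{proof}

All further objects refer to the local systems. Let $T^{(j)}(x,k)$ be their fundamental matrices with $T^{(j)}(0,k)=I$. Normalize $\varphi^{(j)}(0,k)=(1,1)^T$ and $\det(\varphi^{(j)},\psi^{(j)})=1$. Then
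$$
\psi^{(2)}(0,k)=\psi^{(1)}(0,k)+\varkappa(k)\varphi^{(1)}(0,k),\qquad|\varkappa(k)|\le|m_1^+(0,k)-m_2^+(0,k)|.
$$
The function $\varkappa$ is bounded in every $\Sigma_\beta$ with $\beta<\pi/2-\eps_n$, and it decays exponentially on an interior ray. By the Phragm\'en--Lindel\"of principle, it decays exponentially in $\Sigma_{\pi/2-2\eps_n}$. Therefore, we can choose $R_n\ge1$ and then $s_n\in(0,d_n)$ such that
\begin{gather} \label{small}
|\varkappa(k)|e^{2\Omega s_n|k|}\le\eps_n\quad\text{for }k\in\Sigma_{\pi/2-2\eps_n},\ |k|\ge R_n,\\ \label{sn}
s_nR_n\to0,\qquad\int_0^{s_n}\big(b^{(2)}-b^{(1)}\big)\,dx\ne0.
\end{gather}
The last condition can be met by the maximality of $x_0$. For $t\in\mathbb R$, put
\begin{gather*}
P_n(t,k)=T^{(2)}(t,k)T^{(1)}(s_n,k)^{-1},\qquad N_n(t,r)=\max_{|k|\le r}\log\|P_n(t,k)\|,\\
E_n(t,k)=\varphi_1^{(2)}(t,k)/\varphi_1^{(1)}(s_n,k),\qquad h_n(t,k)=\log|E_n(t,k)|.
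\end{gather*}
The matrix $P_n$ is entire in $k$, $\det P_n=1$, and $P_n(t,0)=I$. Its diagonal entries are even in $k$, and the other two are odd. So $\log\|P_n\|$ is an even non-negative subharmonic function. It is Lipschitz in $t$ with the constant $\Omega|k|$, and
\begin{equation} \label{basic}
N_n(t,r)\le\Omega(|t|+s_n)r,\qquad\partial_k(P_n)_{12}(t,0)=\int_{s_n}^ta\,dx.
\end{equation}
The last integral is non-zero for $t\ne s_n$, while $\partial_k(P_n)_{21}(s_n,0)\ne0$ by \eqref{sn}. Thus,
\begin{equation} \label{nonconst}
P_n(t,\cdot)\ \text{is non-constant for every }t\in\mathbb R.
\end{equation}

\begin{lem} \label{lem:P}
Fix $\beta<\pi/2$. For large $n$, $k\in\Sigma_\beta$, $|k|\ge R_n$, and real $t<t'$, the following holds.
\begin{enumerate}
\item $P_n=V\diag(E_n,E_n^{-1})U^{-1}$, where $V$ and $U$ are holomorphic in $k$, have determinant $1$ and norms at most $C_\beta$, and $|V_{11}V_{12}|\ge c_\beta$. The differences $V(k)-\overline{V(\bar k)}$ and $U(k)-\overline{U(\bar k)}$ have norms at most $C_\beta\eps_n$.
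\item $\big|\log\|P_n\|-|h_n|\big|\le C_\beta$.
\item $|\partial_th_n(t,k)-\partial_th_n(t,\bar k)|\le C_\beta\eps_n|k|$, and $\partial_th_n(t,k)\asymp k$ for $k>0$.
\item $\Omega^{-1}(\xi-\eps_n|k|)(t'-t)-C_\beta\le h_n(t',k)-h_n(t,k)\le\Omega|k|(t'-t)+C_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix with the columns $\varphi^{(j)}/\varphi_1^{(j)}$ and $\varphi_1^{(j)}\psi^{(j)}$ equals
$$
V^{(j)}(x)=\begin{pmatrix}1&1/(m_j^+-m_j^-)\\m_j^-&m_j^+/(m_j^+-m_j^-)\end{pmatrix}.
$$
The matrix $P_n$ maps $\varphi^{(1)}(s_n)$ to $\varphi^{(2)}(t)$, and $(\psi^{(1)}+\varkappa\varphi^{(1)})(s_n)$ to $\psi^{(2)}(t)$. This gives the factorization with
$$
V=V^{(2)}(t),\qquad U=V^{(1)}(s_n)\begin{pmatrix}1&\varkappa\,\varphi_1^{(1)}(s_n)^2\\0&1\end{pmatrix}.
$$
Assertions 1 and 2 now follow from Lemma~\ref{lem:dich}, \eqref{real}, and \eqref{small}. Assertion 3 follows from $\partial_th_n=\Re(kam_2^-)$ and \eqref{real}. Finally, for $\varphi=\varphi^{(2)}$ we have $\mathcal Q[\varphi]\asymp|\varphi_1|^2\asymp|\varphi|^2$, $|\varphi|'\le\Omega|k||\varphi|$, and $\mathcal Q[\varphi]'\ge2\Omega^{-1}(\xi-\eps_n|k|)\mathcal Q[\varphi]$. This yields assertion 4.
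\end{proof}

\section{Subharmonic functions} \label{sec:sub}

In this section, we study the functions that will appear as scaling limits of $h_n$. Functions equal a.e. are identified. Recall that non-negative subharmonic functions belong to $W^1_{2,loc}$ and that locally bounded families of them are precompact in $L_{1,loc}$. We write $f_\pm=\max(\pm f,0)$.

The first lemma is a known consequence of Carleman's method (see \cite{Hei59,ACF84}). We include a proof of the form we need.

\begin{lem} \label{lem:carl}
Let $v_1,\dots,v_N$, $N\ge2$, be non-zero non-negative subharmonic functions in $\mathbb C$ such that $v_iv_j=0$ for $i\ne j$ and $v_j(z)\le C(1+|z|)^\nu$. Then $\nu\ge N/2$. If $N=2$ and $\nu=1$, then along some sequence $r\to\infty$ we have $v_j(rz)/r\to(\Re c_jz)_+$ in $L_{1,loc}$, where $c_j\in\mathbb C\setminus\{0\}$.
\end{lem}

\begin{proof}
Put $z=e^{s+i\theta}$ and $I_j(s)=\frac12\int_0^{2\pi}v_j^2\,d\theta$. Let $l_j(s)$ be the angular measure of $\{v_j>0\}$ on the circle $|z|=e^s$. The functions $I_j$ are convex, and $I_j'>0$ for large $s$. Wherever all $I_j'$ are positive, Wirtinger's inequality gives
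\begin{equation} \label{wirt}
I_j''\ge\int\big((\partial_sv_j)^2+(\partial_\theta v_j)^2\big)d\theta\ge\int\Big((\partial_sv_j)^2+\frac{\pi^2}{l_j^2}v_j^2\Big)d\theta\ge\frac{2\pi}{l_j}I_j'.
\end{equation}
Since $\sum l_j\le2\pi$, the function $J(s)=e^{-N^2s}\prod I_j'(s)$ is non-decreasing. By convexity, $I_j'=O(e^{2\nu s})$. Hence $2\nu\ge N$.

If $N=2$ and $\nu=1$, then $J$ has a finite positive limit. Take a sequence $r\to\infty$ along which both $v_j(rz)/r$ converge. Derivatives of convergent convex functions converge a.e., so $J$ is a positive constant for the limit pair. For this pair, therefore, $l_j=\pi$ and equality holds throughout \eqref{wirt}. This means that $\partial_sv_j=v_j$ and that $v_j$ is a single arch of a sinusoid on almost every circle.
\end{proof}

Denote by $\mathcal H$ the set of real harmonic functions $h$ in $\Pi$ such that $|h|$ extends to an even subharmonic function in $\mathbb C$. Put
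$$
h^s(k)=\tfrac12\big(h(k)+h(\bar k)\big),\qquad h^a(k)=\tfrac12\big(h(k)-h(\bar k)\big).
$$

\begin{lem} \label{lem:comp}
Let $h\in\mathcal H$, let $f$ be $h^s$ or $h^a$, and let $D$ be a union of components of $\{k\in\Pi\colon f(k)\ne0\}$. Then the function $v_D=|f|1_D$, extended by $v_D(-\bar k)=v_D(k)$, is subharmonic in $\mathbb C$.
\end{lem}

\begin{proof}
Let $g$ be the other one of $h^s,h^a$, and let $u$ be the even extension of $|h|$. The functions $f$ and $g$ are bounded and belong to $W_2^1$ in every half-disk. The trace of $u$ on the imaginary axis is even. Since $4fg=h(k)^2-h(\bar k)^2$, the product $fg$ has zero trace.

For bounded $\zeta\in W_2^1(\Pi)$ with bounded support and $\zeta\ge0$, put
$$
\Lambda(\zeta)=\int_\Pi\big(\nabla f\cdot\nabla(f\zeta)+\nabla g\cdot\nabla(g\zeta)\big)=\frac12\int_\Pi\nabla(f^2+g^2)\cdot\nabla\zeta+\int_\Pi\big(|\nabla f|^2+|\nabla g|^2\big)\zeta.
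$$
The function $f^2+g^2=\frac12(u(k)^2+u(\bar k)^2)$ is subharmonic in $\mathbb C$ and symmetric in the imaginary axis. So the first term on the right is non-positive. As $f$ and $g$ are harmonic, $\Lambda(\zeta)$ does not change when $\zeta$ is multiplied by $(1-\xi/\delta)_+$. Letting $\delta\to0$, we obtain $\Lambda(\zeta)\le0$.

Let $\Theta$ be a smooth non-decreasing function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a non-negative $\zeta_0\in C_0^\infty(\mathbb C)$, take $\zeta=\zeta_01_D\Theta(|f|/\delta)/|f|$. Then $|g\zeta|\le C_\delta|fg|$, so $g\zeta$ has zero trace and does not contribute to $\Lambda$. Hence
$$
0\ge\int_D\nabla|f|\cdot\nabla\big(\zeta_0\Theta(|f|/\delta)\big)\ge\int_D\Theta(|f|/\delta)\,\nabla|f|\cdot\nabla\zeta_0.
$$
As $\delta\to0$, we get $\int_\Pi\nabla v_D\cdot\nabla\zeta_0\le0$, which is the claim.
\end{proof}

\begin{lem} \label{lem:anti}
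Let $h\in\mathcal H$ and $|h(k)|\le C(1+|k|)^\nu$ with $\nu<3$. If $h^a(re^{i\pi/4})=o(r^2)$ as $r\to0$, then $h^a\equiv0$.
\end{lem}

\begin{proof}
By Harnack's inequality, a positive harmonic function in the first quadrant is at least $cr^2$ at $re^{i\pi/4}$ for $r<1$. So it suffices to show that $h^a$ does not change sign in this quadrant.

Suppose the contrary. Since $h^a=0$ on the real axis, the quadrant contains two different components $D$ and $D'$ of $\{h^a\ne0\}$. The functions $v_D$ and $v_{D'}$ are subharmonic and non-constant. Hence they are unbounded, and so are $D$ and $D'$.

Say that $\eta>0$ is attached to a component if this component contains a horizontal interval $(i\eta,i\eta+\delta)$. Suppose that $\eta_1<\eta_2<\eta_3$, where $\eta_1,\eta_3$ are attached to $D'$ and $\eta_2$ is attached to $D$. Then an arc in $D'$ from $i\eta_1$ to $i\eta_3$ separates $D$ from infinity, which is impossible. Therefore, the attached set of one component, say $D$, is bounded. So the trace of $v_D$ on the imaginary axis has bounded support and does not exceed a constant $C_0$.

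The function $(v_D-C_0)_+1_\Pi$ is then a non-zero subharmonic function in $\mathbb C$. Its reflections in the axes give four functions with disjoint supports. The function $v_{D'}$ and its reflection in the real axis give two more. Lemma~\ref{lem:carl} with $N=6$ yields $\nu\ge3$, a contradiction.
\end{proof}

For the symmetric part, Lemma~\ref{lem:carl} gives only the exponent $2$, and we will need a larger one. We gain it from the dependence on $t$. Call a family $\{h_\tau\}_{\tau\in\mathbb R}\subset\mathcal H$ a \emph{chain} if $h_\tau^a$ does not depend on $\tau$ and
\begin{equation} \label{chain}
\Omega^{-1}(\tau'-\tau)\xi\le h_{\tau'}(k)-h_\tau(k)\le\Omega(\tau'-\tau)|k|,\qquad\tau<\tau'.
\end{equation}
A chain is \emph{symmetric} if $h_\tau^a=0$. By Lemma~\ref{lem:comp}, $\{h_\tau^s\}$ is a symmetric chain for every chain $\{h_\tau\}$. The scaling $h_\tau(k)\mapsto N^{-1}h_{\tau N/r}(rk)$ preserves chains. A sequence of chains with $h_0$ uniformly bounded on bounded sets has a subsequence converging to a chain.

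\begin{lem} \label{lem:gap}
There exists $\nu=\nu(\Omega)\in(2,3)$ such that, for every symmetric chain with $|h_0(k)|\le C(1+|k|)^\nu$, the function $h_0$ does not change sign in $\Pi$.
\end{lem}

\begin{proof}
For a symmetric chain, $(h_0)_\pm$ and $|h_\tau|$ are subharmonic functions of $\la=-k^2$ in $\mathbb C$. If $h_0$ changes sign, then the order $\rho$ of $N(r)=\sup_{|k|\le r}|h_0|$ is at least $2$ by Lemma~\ref{lem:carl}. So, if the lemma is false, there are symmetric chains with $\rho\ge2$ arbitrarily close to $2$.

We use P\'olya peaks \cite{Edr65}: for a continuous increasing function $N$ of finite order $\rho>0$, there are $r_j\to\infty$ such that $\limsup_jN(tr_j)/N(r_j)\le t^\rho$ for all $t>0$. Scale the chain with $r=r_j$ and $N=N(r_j)$, and pass to a limit. We get a symmetric chain with $|h_0|\le|k|^\rho$. By the mean value inequality, the integral of the extension of $|h_0|$ over $|k|<2$ is at least $\pi$. Letting $\rho\to2$, we get a symmetric chain with $|h_0|\le|k|^2$ and $h_0\not\equiv0$.

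This $h_0$ changes sign, because a positive harmonic function in $\Pi$ is at least $ck$ for $0<k<1$. Apply the second part of Lemma~\ref{lem:carl} to $(h_0)_\pm$ in the $\la$-plane. The limit of $h_0$ is symmetric and harmonic outside $[0,\infty)$. So one more scaling limit gives a symmetric chain with $h_0=\alpha\Re\la$, where $\alpha\ne0$.

Take $\tau$ with $\alpha\tau<0$ and put $v=|h_\tau-h_0|$. This function is harmonic in $\la\notin[0,\infty)$, and $v=O(|\la|^{1/2})$. For large $\la$ with $|\arg\la|<\pi/4$, we have $v=|\alpha|\Re\la-|h_\tau|$. Hence $v$ is superharmonic outside a disk, and its means over the circles $|\la|=r$ are $O(\log r)$. But these means are at least $c\sqrt r$ by \eqref{chain}. This contradiction proves the lemma.
\end{proof}

\section{Uniqueness and uniform stability} \label{sec:uniq}

We return to the matrices $P_n$ and fix $\nu$ from Lemma~\ref{lem:gap}. In the next three lemmas, $n$ runs over any infinite set of indices, $t_n\in\mathbb R$, and $r_n/R_n\to\infty$.

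\begin{lem} \label{lem:limit}
Suppose that $\mathcal N_n=N_n(t_n,r_n)\to\infty$ and that $\mathcal N_n^{-1}N_n(t_n,rr_n)$ is bounded for each $r>0$. Then a subsequence of
$\mathcal N_n^{-1}h_n(t_n+\tau\mathcal N_n/r_n,\,r_nk)$
converges, locally uniformly in $\Pi$, to a chain $\{h_\tau\}$ with $h_0\not\equiv0$.
\end{lem}

\begin{proof}
The even subharmonic functions $u_{n,\tau}(k)=\mathcal N_n^{-1}\log\|P_n(t_n+\tau\mathcal N_n/r_n,r_nk)\|$ are locally bounded and Lipschitz in $\tau$. So a subsequence converges in $L_{1,loc}$ for all $\tau$. By Lemma~\ref{lem:P}(2,4), a further subsequence of the scaled harmonic functions converges to some $h_\tau$, and $\lim u_{n,\tau}=|h_\tau|$ in $\Pi$. Lemma~\ref{lem:P}(3,4) shows that $\{h_\tau\}$ is a chain. Since $\max_{|k|\le1}u_{n,0}=1$, we have $\int_{|k|<2}u_{n,0}\ge\pi$. Hence $h_0\not\equiv0$.
\end{proof}

\begin{lem} \label{lem:doub}
If $N_n(t_n,r_n)\ge1$, then there is $C$ independent of $n$ such that
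$$
N_n(t_n,r)\le C(r/r_n)^\nu N_n(t_n,r_n),\qquad r\ge r_n.
$$
\end{lem}

\begin{proof}
By \eqref{basic}, the function $r^{-\nu}N_n(t_n,r)$ attains its maximum over $[r_n,\infty)$ at some $r_n'$. Suppose that the ratio of this maximum to the value at $r_n$ tends to infinity along a subsequence. Then $N_n(t_n,r_n')\to\infty$ and
$$
N_n(t_n,rr_n')/N_n(t_n,r_n')\le\max\{r^\nu,o(1)\},\qquad r>0.
$$
Lemma~\ref{lem:limit} at the scale $r_n'$ gives a chain with $h_0\not\equiv0$ and $|h_0|\le|k|^\nu$. Since $\nu>2$, Lemma~\ref{lem:anti} shows that the chain is symmetric. By Lemma~\ref{lem:gap}, $h_0$ has a constant sign. Then $|h_0(k)|\ge ck$ for $0<k<1$, which contradicts $|h_0|\le|k|^\nu$.
\end{proof}

The next lemma relies on the fact that the two systems share the coefficient $a$.

\begin{lem} \label{lem:sym}
If $N_n(t_n,r_n)=l$ for a fixed $l\ge1$, then $h_n(t_n,r_nk)-h_n(t_n,r_n\bar k)\to0$ locally uniformly in $\Pi$.
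\end{lem}

\begin{proof}
By Lemmas~\ref{lem:doub} and~\ref{lem:P}(1,2), every subsequence has a further subsequence along which $P_n(t_n,r_nk)$ converges to an entire matrix $P(k)$ and its three factors converge in $\Pi$. In the limit,
$$
\log\|P(k)\|\le C(1+|k|)^\nu,\qquad P=V\diag(E,E^{-1})U^{-1}\ \text{ in }\Pi.
$$
With the notation $F^\#(k)=\overline{F(\bar k)}$, we have $V^\#=V$ and $U^\#=U$. Therefore, the entire matrix $S=P(P^\#)^{-1}$ satisfies
$$
S=V\diag(G,G^{-1})V^{-1},\qquad G=E/E^\#.
$$
We have to show that $h=\log|G|$ vanishes. Clearly, $h=h^a$. Moreover, $|h|$ is the logarithm of the spectral radius of $S$, which is even, subharmonic in $\mathbb C$, and at most $C(1+|k|)^\nu$. So $h\in\mathcal H$.

By \eqref{basic} and $|\arg a|\le\eps_n$, the number $P_{12}'(0)$ is real. Hence $S_{12}'(0)=P_{12}'(0)-\overline{P_{12}'(0)}=0$. Since $S_{12}$ is odd, $S_{12}(k)=O(k^3)$ as $k\to0$. On the other hand,
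$$
|S_{12}|=|V_{11}V_{12}|\,|G-G^{-1}|\ge c|h|\quad\text{in }\Sigma_{\pi/4}.
$$
Lemma~\ref{lem:anti} now gives $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $n$ be large and $r\ge R_n$. By Lemma~\ref{lem:P}(3), the equation $h_n(t,r)=0$ has a unique solution $t=t_n(r)$, which is continuous in $r$. Since $|h_n(0,r)|=\big|\int_0^{s_n}\Re(ram_1^-)\,dx\big|\le Crs_n$, we have $|t_n(r)|\le Cs_n$. Thus, the continuous function $\mu_n(r)=N_n(t_n(r),r)$ satisfies $\mu_n(r)\le Cs_nr$. In particular, $\mu_n(R_n)\to0$.

The function $\mu_n$ is unbounded. Otherwise, for a limit point $t$ of $t_n(r)$ as $r\to\infty$, the matrix $P_n(t,\cdot)$ would be bounded in $\mathbb C$, contrary to \eqref{nonconst}. So, for each integer $l\ge1$, there is $r_{n,l}\ge l/(Cs_n)$ with $\mu_n(r_{n,l})=l$. By \eqref{sn}, $r_{n,l}/R_n\to\infty$ as $n\to\infty$, uniformly in $l$. Put $t_{n,l}=t_n(r_{n,l})$.

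By Lemma~\ref{lem:sym}, we can choose an increasing sequence $n=n(l)$ such that
$$
|h_n(t_{n,l},r_{n,l}k)-h_n(t_{n,l},r_{n,l}\bar k)|\le1\quad\text{for }|k-1|\le1/2.
$$
Apply Lemmas~\ref{lem:doub} and~\ref{lem:limit} along this sequence as $l\to\infty$. We get a chain with $h_0\not\equiv0$, $h_0(1)=0$, and $|h_0|\le C(1+|k|)^\nu$. It is symmetric, because $h_0^a$ vanishes in a disk. A non-zero harmonic function with an interior zero changes sign. This contradicts Lemma~\ref{lem:gap}.

Hence $w^{(1)}=w^{(2)}$. Then $\chi^{(1)}$ and $\chi^{(2)}$ are linearly dependent solutions of one equation, so $r_1^{(1)}r_2^{(2)}\equiv r_1^{(2)}r_2^{(1)}$. Both pairs are relatively prime, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Suppose that, for some $\eps$ and every $N$, there is a pair of problems violating the assertion. Normalize the coefficient vectors of $(r_1^{(j)},r_2^{(j)})$ to unit length. Along a subsequence, these vectors converge, $\phi^{(j)}$ converge uniformly, and $|w^{(j)}|$ converge weakly-$*$ in $L_\infty$. The primitives of the weights converge uniformly, so the two limit weights are different elements of $\mathcal W$. By the Volterra equations for $(\chi,\chi^{[1]})$, the functions $\Delta_0^{(j)}$ and $\Delta_1^{(j)}$ converge for each $\la$. In the limit, $\Delta_0^{(1)}\Delta_1^{(2)}-\Delta_0^{(2)}\Delta_1^{(1)}$ has order at most $1/2$ and vanishes at all negative integers. Hence it is zero. After cancelling the common factors of the limit polynomials, we get a contradiction with Theorem~\ref{thm:uniq}.
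\end{proof}

\section{Non-uniqueness} \label{sec:ex}

In this section, two weights are obtained by restricting one equation with single-valued solutions to two different paths. We begin with a simple instance.

\begin{example} \label{ex}
The function $w(z)=(z-\sqrt{z^2-1})^4$ is bounded and holomorphic in $\mathbb C\setminus[-1,1]$, and $w(z)=O(z^{-4})$. The substitution $y=z\,u(1/z)$ shows that the equation $-y''=\la wy$ is regular at infinity. So its solutions are single-valued outside $[-1,1]$, and the transfer matrices along the two sides of this segment coincide. Thus, the continuous weights $e^{\pm4i\arccos x}$ on $[-1,1]$ have the same transfer matrix. Their arguments vary by $4\pi$.
\end{example}

The winding in this example comes from the zero of $w$ at infinity. To prove Theorem~\ref{thm:non}, we use a domain that covers the sphere infinitely many times, so that the zeros of the weight are balanced by poles. We first construct a periodic configuration and then compress it to a finite interval.

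\begin{lem} \label{lem:mon}
Let $f$ and $g$ be meromorphic in a strip. Suppose that all their poles are double with zero residues and that $fg$ is holomorphic. Then all solutions of $y'=fv$, $v'=gy$ are meromorphic in the strip.
\end{lem}

\begin{proof}
At a pole of $f$, its primitive $X$ has a simple pole, so $s=1/X$ is a local coordinate. The function $u=sy$ satisfies $u_{ss}=X^4(g/f)u$, and the coefficient $X^4f^{-2}\cdot fg$ is holomorphic. At a pole of $g$, interchange $y$ and $v$.
\end{proof}

\begin{lem} \label{lem:per}
For every small $\eps>0$, there exist a strip $\mathcal S=\{|\Im z|<H\}$, a number $K>0$, and even $2K$-periodic functions $f,g$ satisfying the hypotheses of Lemma~\ref{lem:mon}, with the following properties.
\begin{enumerate}
\item The function $fg$ has no zeros, and its values lie in a sector of opening less than $\pi$.
\item The primitive $X(z)=\int_0^zf$ satisfies $X(z+2K)=X(z)+\ell$ with $\ell>0$.
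\item In the upper half of $\mathcal S$, there is a $2K$-periodic analytic graph $\Gamma$, free of zeros and poles of $f$ and $g$, on which $X$ is real and increasing and $|\arg(g/f)|<\pi/4+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1.} We construct an even function $Q$, bounded and holomorphic in a strip $|\Im z|<d$ with $d>\pi$, such that $Q-1$ decays exponentially as $\Re z\to\pm\infty$ and
\begin{equation} \label{Q}
|Q|\ge c,\quad-\frac\eps2\le\arg Q\le\frac\pi2+\frac{3\eps}4,\quad Q(i\pi)=1,\quad\Re\int_0^\pi Q(it)\,dt=0.
\end{equation}
Put $\alpha=(\pi+\eps)/2$, $\delta=\eps/(6\pi)$, and
$$
G(z)=\frac{(z^2+d^2)^\delta-(d^2-\pi^2)^\delta}{\cosh^\delta(z/4)},\qquad Q=1+A_0e^{i\alpha}G,\qquad A_0=\frac{\pi}{|\cos\alpha|\int_0^\pi G(it)\,dt}.
$$
We have $G(it)>0$ for $0\le t<\pi$ and $G(i\pi)=0$, so the last two conditions in \eqref{Q} hold. The argument of $(z^2+d^2)^\delta\cosh^{-\delta}(z/4)$ is at most $3\pi\delta/2=\eps/4$ in absolute value. As $d\downarrow\pi$, the other term of $G$ tends to zero uniformly, while $A_0$ stays bounded. Hence the first two conditions hold for $d$ close to $\pi$.

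\smallskip

\textit{Step 2.} Consider the function $D(z)=\sum_{j\in\mathbb Z}\sech(z-2jK)$. It is even, $2K$-periodic, and $\pi i$-antiperiodic. So it is an elliptic function of order two, odd about each point $jK+i\pi(l+\frac12)$, $j,l\in\mathbb Z$. These points are simple poles for even $j$ and simple zeros for odd $j$, and there are no other zeros or poles. In particular, $D^2$ and $D^{-2}$ have zero residues.

For a large integer $n$, put $H=\pi n+1$ and
$$
Q_{n,K}(z)=1+\prod_{l=0}^{n-1}\frac14\Big(\cos\frac{\pi z}K+\cosh\frac{\pi^2(l+\frac12)}K\Big)^2\cdot\sum_{j\in\mathbb Z}\Big(Q\Big(\frac{z-2jK}n\Big)-1\Big).
$$
This function is even, $2K$-periodic, and holomorphic in $\mathcal S$, and its derivative vanishes at the zeros of $D$ in $\mathcal S$. For fixed $n$ and $K\to\infty$, the product is bounded in $\mathcal S$ and tends to $1$ on bounded sets. Therefore, $Q_{n,K}(z)-Q(z/n)\to0$ uniformly for $z\in\mathcal S$, $|\Re z|\le K+1$. Define
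$$
f=e^{i\vartheta}Q_{n,K}D^{-2},\qquad g=e^{-i\pi/4}D^2,
$$
where the real number $\vartheta$ is chosen so that $\ell=\int_{-K}^Kf>0$. As $K\to\infty$,
\begin{equation} \label{D}
D(z)=\sech z\,\big(1+e^{2z-2K}+e^{-2z-2K}\big)(1+o(1)),\qquad|\Re z|\le K+1,\ |\Im z|\le1.
\end{equation}
So the integral defining $\ell$ is concentrated near $\pm K$, where $Q_{n,K}\to1$. Thus $\vartheta\to0$. For large $K$, the hypotheses of Lemma~\ref{lem:mon} and properties 1 and 2 hold. Furthermore,
$$
\lim_{K\to\infty}X(i\pi n)=i\int_0^{\pi n}Q(it/n)\cos^2t\,dt=\frac{in}2\int_0^\pi Q(it)\,dt+O(1/n).
$$
The main term is \emph{real} by \eqref{Q}.

\smallskip

\textit{Step 3.} Put $F(z)=X(i\pi n+z)$ and $Q_*(z)=Q(i\pi+z/n)$. Let $n\to\infty$, and let $K=K(n)$ grow fast enough. Then $K/n\to\infty$, $\Im F(0)\to0$, and $F'=Q_*D^{-2}(1+o(1))$ for $|\Re z|\le K+1$, $|\Im z|<1$. Note that $Q_*'=O(1/n)$.

Take any sequence $u=u_n\in[-K,K]$, and let $|\Re z-u|<1$, $|\Im z|<1$. After passing to a subsequence, one of the following cases occurs. The formulas are obtained by integrating $F'$ with the help of \eqref{D}.
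\begin{itemize}
\item[(a)] $u$ is bounded. Then $Q_*(u)\to1$ and $F(z)-F(0)=\frac14(2z+\sinh2z)+o(1)$.
\item[(b)] $\pm u\to\infty$ and $K-|u|\to\infty$. Then $F(z)-F(0)=\pm\frac18Q_*(u)e^{\pm2z}(1+o(1))$.
\item[(c)] $K\mp u$ is bounded. Then $Q_*(u)\to1$ and $F(z)-F(0)=\frac1{16}e^{2K}\big(\pm1+\tanh(z\mp K)+o(1)\big)$.
\end{itemize}
Put $v_0(u)=-\frac12\sgn u\cdot\arg Q_*(u)$. In each case, $\Re F'(u+iv)>0$ for $|v-v_0(u)|\le1/10$. In this interval, the function $v\mapsto\Im F(u+iv)$ has exactly one zero $v(u)$, and $v(u)=v_0(u)+o(1)$. At $z=u+iv(u)$, we also have
$$
\arg\big(D^4(z)/Q_*(z)\big)=\arg Q_*(u)+o(1).
$$
Indeed, both sides tend to zero in cases (a) and (c), and in case (b) the left-hand side is $\mp4v(u)-\arg Q_*(u)+o(1)$.

Since the sequence $u_n$ was arbitrary, these statements hold uniformly in $u\in[-K,K]$ for large $n$. The function $\Im F$ is $2K$-periodic, so $v(u)$ extends to a periodic analytic function. On the graph $\Gamma=\{i\pi n+u+iv(u)\}$, the function $X$ is real, and it increases because $\Re F'>0$. Finally, $\arg(g/f)=\arg Q_*(u)-\pi/4+o(1)$ on $\Gamma$, and \eqref{Q} gives property 3.
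\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Fix the objects of Lemma~\ref{lem:per}. Put $\Gamma_1=\Gamma$ and $\Gamma_2=-\Gamma$, both oriented from left to right. Since $f$ and $g$ are even, $X$ is real and increasing and $|\arg(g/f)|<\pi/4+\eps$ on both curves. In particular, the integral $m$ of $g$ over a period is non-zero.

\smallskip

\textit{Step 1. The new variable.} Consider the system $y'=fv$, $v'=\mu^2gy$ with a small $\mu\in\mathbb C$. Its solutions are meromorphic by Lemma~\ref{lem:mon}. In the variables $(y,v/\mu)$, its transfer matrix from $0$ to $2K$ equals
$$
I+\mu\begin{pmatrix}0&\ell\\m&0\end{pmatrix}+O(\mu^2).
$$
So there are Floquet solutions $(y_\pm,v_\pm)$ with multipliers $e^{\pm\kappa\ell}$, where $\kappa=\mu\sqrt{m/\ell}+O(\mu^2)$ is holomorphic in $\mu$. They can be normalized so that $y_\pm=1\pm\kappa X+O(\kappa^2)$ on compact sets without poles. Choose $\mu$ so that $\kappa>0$ is small.

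In fixed periodic neighborhoods of $\Gamma_1$ and $\Gamma_2$, define $\Theta=\frac1{2\kappa}\log(y_+/y_-)$ so that $\Theta-X$ is periodic and $O(\kappa)$. By the implicit function theorem, there are analytic curves $z_j(t)$, $t\in\mathbb R$, close to $\Gamma_j$, such that
$$
\Theta(z_j(t))=t,\qquad z_j(t+\ell)=z_j(t)+2K.
$$
On both curves, the meromorphic function $x(z)=(y_+-y_-)/(y_++y_-)$ equals $\tanh\kappa t$. Thus, it runs over $(-1,1)$ on each of them.

\smallskip

\textit{Step 2. The weights.} Let $\zeta_l$ be the poles of $g$ in $\mathcal S$ modulo $2K$; there are finitely many. Put
$$
\omega(z)=\frac\ell{2K}\int_0^z\prod_l\big(1-e^{i\pi(s-\zeta_l)/K}\big)\,ds,\qquad W=\frac{\kappa^2}{\cosh^4\kappa\omega}.
$$
Then $\omega(z+2K)=\omega(z)+\ell$, so $\Im\omega$ is bounded in $\mathcal S$. For small $\kappa$, the function $W$ is holomorphic and zero-free in $\mathcal S$, and $W'=0$ at the poles of $g$. By Lemma~\ref{lem:mon}, all solutions of
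\begin{equation} \label{full}
y'=fv,\qquad v'=(\mu^2-\la W)gy
\end{equation}
are meromorphic in $\mathcal S$ for every $\la$. Put $y_*=y_++y_-$, $v_*=v_++v_-$, and $u=y/y_*$. With the non-zero constant $c_*=2(v_+y_--v_-y_+)$, direct differentiation gives
$$
x'=\frac{c_*f}{y_*^2},\qquad\frac{du}{dx}=\frac{vy_*-yv_*}{c_*},\qquad-\frac{d^2u}{dx^2}=\la\,\frac{Wfg}{(x')^2}\,u.
$$
Define $w^{(j)}$ on $(-1,1)$ as the restriction of $Wfg/(x')^2$ to the curve $z_j$, that is,
$$
w^{(j)}(\tanh\kappa t)=\bigg(\frac{\cosh^4\kappa\Theta}{\cosh^4\kappa\omega}\cdot\frac{fg}{(\Theta')^2}\bigg)(z_j(t))=\frac gf(z_j(t))\,\big(1+O(\kappa)\big).
$$
The estimate is uniform in $t$, because $\Theta-\omega$ is periodic and bounded independently of $\kappa$. So, for small $\kappa$, both weights are real-analytic in $(-1,1)$, bounded away from $0$ and $\infty$, and satisfy $|\arg w^{(j)}|\le\pi/4+\eps$.

\smallskip

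\textit{Step 3. The transfer matrices coincide.} Write a solution of \eqref{full} as $(y,v)=B_+(y_+,v_+)+B_-(y_-,v_-)$. Then
\begin{equation} \label{B}
u=\frac{1+x}2B_++\frac{1-x}2B_-,\qquad\frac{du}{dx}=\frac{B_+-B_-}2,\qquad B_\pm'=\mp\frac{2\la}{c_*}Wg\,y_\mp(B_+y_++B_-y_-).
\end{equation}
Join $z_2(0)$ to $z_1(0)$ by an arc in $\mathcal S$ avoiding the poles of $f$ and $g$. Its translate by $2NK$, $N\in\mathbb Z$, joins $z_2(N\ell)$ to $z_1(N\ell)$. On this translate, $W=O(e^{-4\kappa\ell|N|})$ and $y_\pm=O(e^{\kappa\ell|N|})$. Hence the transfer matrix of the system for $(B_+,B_-)$ along it tends to $I$ as $N\to\pm\infty$.

The two ends of the translate have the same value of $x$. Since the weights are bounded, the pair $(u,du/dx)$ has finite limits as $x\to\pm1$ along each curve. By \eqref{B}, these limits are the same for both curves. This holds for every solution and every $\la$. Therefore, the equations $-u''=\la w^{(j)}u$, $j=1,2$, have the same transfer matrix on $[-1,1]$.

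\smallskip

\textit{Step 4. The weights are different.} The function $\Psi(z)=\int_0^z\sqrt{Wfg}$ is holomorphic in $\mathcal S$ and has limits as $\Re z\to\pm\infty$, independent of $\Im z$. On the $j$-th curve, $d\Psi/dx=\pm\sqrt{w^{(j)}}$. Suppose that $w^{(1)}=w^{(2)}$. Since $\int_{-1}^1\sqrt{w^{(1)}}\,dx\ne0$, the two signs agree. Hence $\Psi(z_1(0))=\Psi(z_2(0))$.

However, as $\kappa\to0$, the quantity $\kappa^{-1}\big(\Psi(z_1(0))-\Psi(z_2(0))\big)$ tends to the integral of $\sqrt{fg}$ along a straight segment from $\Gamma_2$ to $\Gamma_1$. This integral is non-zero by property 1 of Lemma~\ref{lem:per}. So $w^{(1)}\ne w^{(2)}$ for small $\kappa$. An affine change of variable from $(-1,1)$ to $(0,\pi)$ completes the proof.
\end{proof}

\end{document}
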